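\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\begin{document}

\title{Cosmological capture of local quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-time behavior of $N$ mutually attracting quantum particles, such as a hydrogen atom or a finite gravitating system, under the $(\ddot a/a)\vec r$ force of an expanding universe. In the flat dust model, and more generally for cosmological fluids with $0\le w\le1$, we prove that every state, however highly ionized, approaches a superposition of ordinary bound states of the whole system. No fragment escapes, and the size of the system stays bounded in probability. For $a=t^p$ this complete capture occurs if and only if $1/3\le p\le2/3$. The result is non-perturbative and holds for all $N$, all masses and all initial states. The proof combines a virial inequality, valid at every energy including the break-up thresholds, with a time-frequency analysis of the wave function.
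\end{abstract}

\maketitle

\section{Introduction}

In static space an electron that leaves a proton with positive energy never comes back. In an expanding universe the outcome is less clear. The expansion carries the two particles apart, which should help the electron get away. It also redshifts their relative momentum, which should help the proton recover it. Which effect wins? And what becomes of a system of many bodies, which can throw out one member by binding the others more tightly? We answer both questions here, in quantum mechanics, for the matter-only universe and a range of related models.

Most work on local effects of the expansion concerns a single classical orbit, as reviewed by Carrera and Giulini \cite{CG}. Adkins, McDonnell and Fell \cite{AMF} derived the force $(\ddot a/a)\vec r$ for electric and gravitational binding and traced it to the cosmological material. Following Refs.~\cite{CFV,Bonnor}, they calculated the drift of a nearly circular orbit in the dust model. They also gave a virial relation for clusters assumed to be in a steady state. Price and Romano \cite{PR} argued, from de Sitter space and a numerical example, that a classical atom either ignores the expansion or follows it fully. Faraoni and Jacques \cite{FJ} disputed the generality of this alternative. For $a=t^p$ they found a radial solution $r\propto t^{2/3}$, which exists only when $p<1/3$ or $p>2/3$. Nolan \cite{Nolan} proved that asymptotically circular bound orbits exist in McVittie spacetimes. Classical capture is familiar from spherical infall \cite{GG}, and Gusev \textit{et al.} \cite{Gusev} showed it numerically for an orbit with $p=1/3$. For quantum atoms the cosmological literature has mainly treated energy levels \cite{AS,Parker}.

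The same Hamiltonian appears in scattering theory as a time-decaying harmonic oscillator. Kawamoto and Ishida \cite{Kaw,IK1} constructed one-body wave operators for it and located the boundary between short and long range, which for the Coulomb force lies at $p=1/3$ and $p=2/3$. Accounting for \emph{all} states is harder, because energy is not conserved. They have done so for a $1/r^2$ potential, where scale invariance restores a conservation law \cite{IK2}. We know of no such result for the Coulomb force in these backgrounds, even with two particles.

We take the equation of motion of Ref.~\cite{AMF} as given and quantize it. Thus the motion is non-relativistic, the background is prescribed, and the system emits no radiation. Within this model we make no further approximation.

\section{Wave equation for a local system in an expanding universe}

In this section we state the result and reduce it to a question about the final energy. The classical equations for $N\ge2$ bodies are
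\begin{equation}
m_k\ddot{\vec r}_k=\vec\nabla_kU+m_k\frac{\ddot a}{a}\vec r_k\,,\qquad
U=\sum_{k<l}\frac{\alpha_{kl}}{|\vec r_k-\vec r_l|}\,,\qquad \alpha_{kl}>0\,.
\end{equation}
For gravity $\alpha_{kl}=Gm_km_l$, and for a one-electron atom $\alpha_{12}=Ze^2$. The cosmological force is linear, so the center of mass separates. Let $X$ be the space of configurations with $\sum m_k\vec r_k=0$, with metric $x^2=\sum m_kr_k^2$ and dimension $n=3N-3$. With $\hbar=1$ the wave equation on $L^2(X)$ is
\begin{equation}\label{wave}
i\partial_t\psi=H_t\psi\,,\qquad H_t=H+\tfrac12\omega^2x^2\,,\qquad H=T-U\,,\qquad \omega^2=-\ddot a/a\,,
\end{equation}
where $T=-\Delta/2$. We assume that $\omega^2$ is smooth, positive and non-increasing for $t\ge t_0>0$, and that for some $\delta>0$
\begin{equation}\label{background}
(t\partial_t)^j(t^2\omega^2-\sigma)=O(t^{-\delta})\quad(0\le j\le3)\,,\qquad \sigma\ge\tfrac29\,.
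\end{equation}
For $a=t^p$ we have $\sigma=p(1-p)$, so the condition is $1/3\le p\le2/3$. A flat universe filled with a fluid of pressure-to-density ratio $w$ has $p=2/(3+3w)$, so this is the range $0\le w\le1$. Finite mixtures of such fluids, for example dust and radiation, also satisfy (\ref{background}).

Let ${\cal H}_b$ be the closed span of the eigenfunctions of the flat-space Hamiltonian $H$. Our main result is the following. \emph{Under these assumptions, for every initial state $\psi_0=\psi(t_0)$ in $L^2(X)$ there is a $\psi_+\in{\cal H}_b$ such that}
\begin{equation}\label{capture}
\lim_{t\to\infty}\big\|\psi(t)-e^{-itH}\psi_+\big\|=0\,.
\end{equation}
\emph{The map $\psi_0\mapsto\psi_+$ is unitary from $L^2(X)$ onto ${\cal H}_b$. For $a=t^p$ with $p<1/3$ or $p>2/3$, there are states for which (\ref{capture}) fails.}

We write $(u,v)$ for the inner product, antilinear in $u$, and $\jx=(1+x^2)^{1/2}$. The Sobolev space $W^k$ has norm $\|u\|_{(k)}$, and Hardy's inequality gives $\|Uu\|\le C\|u\|_{(1)}$. The letters $c$ and $C$ denote positive constants, with a subscript $\psi$ if they depend on the state. The generator of dilations satisfies the virial identity
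\begin{equation}\label{virial}
A=-i(x\cdot\nabla+n/2)\,,\qquad i[H,A]=2T-U=2H+U\,.
\end{equation}

All the $H_t$ have the domain $\Sigma=\{u\in W^2:x^2u\in L^2\}$. Hence there is a unitary propagator ${\cal U}(t)$, and a solution starting in $\Sigma$ is continuous in $\Sigma$ and differentiable in $L^2$ \cite{Kato}. Choose $c_0$ with $H+c_0\ge1$. A normalized solution of this kind obeys
\begin{equation}
\frac{d}{dt}\|(H_t+c_0)\psi\|^2=\frac{d\omega^2}{dt}\Big[\sum_j\big(x_j\psi,(H_t+c_0)x_j\psi\big)-\frac n2\Big]\le-\frac n2\frac{d\omega^2}{dt}\,,
\end{equation}
so $\|H_t\psi\|$ is bounded. Since ${\rm Re}(T\psi,x^2\psi)\ge-n/2$, Hardy's inequality gives the first of the two estimates
\begin{equation}\label{apriori}
\|\psi\|_t\equiv\|\psi\|_{(2)}+t^{-2}\|x^2\psi\|\le C_\psi\,,\qquad \|x\psi\|/t\to0\,.
\end{equation}
For the second, the mean energy is bounded below and has derivative $\frac12(d\omega^2/dt)\|x\psi\|^2$. Thus $\|x\psi\|/t$ is square integrable in $\ln t$. It is also Lipschitz in $\ln t$ by the first estimate, so it tends to zero.

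Because $H_t$ decreases, the positive operators ${\cal U}^*(H_t+c_0)^{-1}{\cal U}$ increase. They converge strongly to an injective operator $(E_++c_0)^{-1}$, which defines the self-adjoint \emph{final energy} $E_+$. The probability distribution of $H_t$ in $\psi(t)$ converges to that of $E_+$ in $\psi_0$. (See Ref.~\cite{DG} for asymptotic observables of this kind, and for Cook's method, used next.)

We show in Sec.~III\,B that every eigenfunction $\varphi$ of $H$ lies in $\Sigma$. If its eigenvalue is $\tau$, the derivative of ${\cal U}(t)^*e^{-i\tau t}\varphi$ is $O(t^{-2})$. Therefore it has a limit $\Omega\varphi$, with
\begin{equation}\label{cook}
\big\|{\cal U}(t)^*e^{-i\tau t}\varphi-\Omega\varphi\big\|\le C_\varphi/t\,,\qquad E_+\Omega\varphi=\tau\,\Omega\varphi\,.
\end{equation}
The map $\Omega$ extends to an isometry on ${\cal H}_b$, and (\ref{capture}) holds for $\psi_0=\Omega\psi_+$. Let ${\cal N}$ be the orthogonal complement of its range. This subspace reduces $E_+$, and we must show that ${\cal N}=\{0\}$.

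It is enough to find, for each real $\tau$, an $\epsilon>0$ such that
\begin{equation}\label{goal}
{\bf 1}_{[\tau,\tau+\epsilon)}(E_+)\,{\cal N}=\{0\}\,.
\end{equation}
Indeed, countably many of these intervals cover the line. The union of their interiors has a countable subcover, and the points outside that union are left endpoints of disjoint intervals.

\section{Capture as a mathematical problem}

We prove (\ref{goal}) in four stages. First we find a modified energy that decreases by an arbitrarily large amount along classical orbits. Next we prove the virial inequality that makes this work for bound fragments. We then show that the whole distribution of the modified energy drifts downward. Finally we compare its initial and final values.

\subsection{A decreasing quantity}

For a positive function $b(t)$ put
\begin{equation}
q=\frac{\dot b}{2b}\,,\qquad \nu=\omega^2+\dot q+q^2\,,\qquad Q=-\frac1{2b}\frac{d}{dt}(b^2\nu)\,.
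\end{equation}
Since $x\cdot\nabla U=-U$, every classical orbit satisfies
\begin{equation}\label{classical}
\frac{d}{dt}\Big\{b\Big[\tfrac12(\dot x-qx)^2-U+\tfrac12\nu x^2\Big]\Big\}=-\tfrac12\dot b\,U-Qx^2\,.
\end{equation}
For $b=a^2$ this is the Layzer--Irvine equation \cite{Layzer}. For $U=Q=0$ it gives the Lewis--Riesenfeld invariant \cite{LR}. We want both terms on the right to be negative. We also want $b$ to level off, so that the quantity in braces ends up proportional to the energy.

Let $s=\ln t$, take a large starting time $t_1$ and a parameter $S$, and define $b$ for $t\ge t_1$ by
\begin{equation}
\frac{d\ln b}{ds}=\frac23-\zeta\,,\qquad \zeta=\frac23\,\frac{z}{1+z}\,,\qquad z=\frac1s+e^{(s-S)/100}\,,\qquad b(t_1)=b_*(t_1)\,.
\end{equation}
Here $b_*(t)=[t/(1+\ln t)]^{2/3}$ is the solution for $S=\infty$. For finite $S$, the function $b$ increases to a finite limit $b(\infty)$, and $b\le b_*$. All constants below are independent of $t_1$ and $S$. We have $q=O(1/t)$ and $\nu=O(1/t^2)$, and each of the first three time derivatives of $b$, $q$ and $\nu$ gains a factor $1/t$.

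With primes denoting $d/ds$, the function $Y=t^2\nu$ satisfies
\begin{equation}
Y=\Big(t^2\omega^2-\frac29\Big)+\frac\zeta6+\frac{\zeta^2}4-\frac{\zeta'}2\,,\qquad
Q=\frac{b}{2t^3}\Big[\Big(\frac23+2\zeta\Big)Y-Y'\Big]\,.
\end{equation}
For $s\ge200$ both $|\zeta'|$ and $|\zeta''|$ are at most $\zeta/100$. Also $\zeta\ge2/(3+3s)$, which dominates the errors in (\ref{background}). Since $\sigma\ge2/9$, for large $t_1$ we get $Y\ge\zeta/7$ and $|Y'|\le\zeta/50$. Hence
\begin{equation}
\nu>0\,,\qquad Q\ge\frac{b}{45\,t^3(1+\ln t)}\,.
\end{equation}

For a given $c>0$ define
\begin{equation}
\kappa(t)=\inf_x\Big[\frac{c\,\dot b}{2\jx}+Qx^2\Big]\ge0\,.
\end{equation}
When $S=\infty$ the two terms balance at $|x|\sim t^{2/3}(\ln t)^{1/3}$ or less, and $\kappa\ge c'/(t\ln t)$ at late times. Fatou's lemma and the bound $b\le b_*$ now give the two facts we need:
\begin{equation}\label{twofacts}
\lim_{S\to\infty}\int_{2t_1}^\infty\kappa\,dt=\infty\,,\qquad
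\int_{t_1}^\infty\frac{b^3}{t^3}\,dt\le\frac1{\ln t_1}\,.
\end{equation}
The first drives the capture, and the second will control the quantum corrections. The logarithm in $b_*$ allows both to hold in the dust model.

\subsection{A virial inequality at every energy}

Suppose the system has split into fragments with total internal energy $\tau$. By the virial theorem their internal attraction contributes $-2\tau$ to the average of $U$, which leaves $U+2\tau$ for the attraction between them. We now show that this remainder is positive, up to a time derivative and an error quadratic in the energy.

Fix a real $\tau$ and let $h=H-\tau$. Let $P$ be the projection on the kernel of $h$, which may be zero, and let $\bar P=1-P$. Call $\varphi$ \emph{regular} if $\jx^jA^k\varphi\in W^2$ for all $j,k\ge0$. \emph{The range of $P$ is finite dimensional and consists of regular functions. There is a bounded self-adjoint operator $B$ with $(A+B)P=0$ such that the form $M=U+2\tau+i[H,B]$ satisfies}
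\begin{equation}\label{ineq}
(u,Mu)+C\|(H-\lambda)u\|^2\ge c\,\|\jx^{-1/2}\bar Pu\|^2\qquad(u\in W^2,\ \lambda\le\tau)\,.
\end{equation}

This is a relative of Mourre's estimate \cite{Mourre}, which gives no strict positivity at thresholds. The induction and the use of growing weights follow Froese and Herbst \cite{FH}. The positive virial of a slowly decaying attraction was exploited at zero energy by Fournais and Skibsted \cite{FS}, and two-cluster thresholds were analyzed by Skibsted and Wang \cite{SW}.

For a partition $\cC$ of the particles into clusters, let $X^\cC$ be the space of internal coordinates, $U^\cC$ the interaction within clusters, and $H^\cC$ the internal Hamiltonian. We write $\cD\le\cC$ if $\cD$ refines $\cC$. A \emph{cluster operator} of type $\cD$ is a finite sum of terms $|\varphi\rangle\langle\varphi'|\otimes1$, with $\varphi$ and $\varphi'$ regular on $X^\cD$. It is bounded on $L^2$ and $W^2$ with polynomial weights. Its commutators with $A$ and $x^2$ are again cluster operators, so it preserves regular functions. We construct one such operator $B^\cD$ for each $\cD$, and the operator $B$ for the system $H^\cC$ is $\sum_{\cD\le\cC}B^\cD$.

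We argue by induction on $\cC$, for all $\tau$ at once. For the partition into single particles $H^\cC=0$, and we take $B^\cC=0$. The left side of (\ref{ineq}) is then $(2\tau+C\lambda^2)|u|^2$, and the claim holds for large $C$. Now assume the result for all $\cE<\cC$. We work on $X^\cC$, drop its superscript, and put
\begin{equation}
B_-=\sum_{\cD<\cC}B^\cD\,,\qquad
M_-=U+2\tau+i[H,B_-]=U+2\tau+\sum_{\cD<\cC}\Big(i[H^\cD,B^\cD]-i[U-U^\cD,B^\cD]\Big)\,.
\end{equation}
The last expression shows that $M_-$ is a bounded form on $W^1$.

Two estimates will be used repeatedly. Pairing $(H-\lambda)u$ with $\jx^{-2j}u$ and using $U\le T/2+C$ gives
\begin{equation}\label{gradient}
\|\jx^{-j}u\|_{(1)}\le C\|\jx^{-j}u\|+C\|(H-\lambda)u\|\qquad(j=\tfrac12,1;\ \lambda\le\tau)\,.
\end{equation}
Next, if real functions $j$ satisfy $\sum j^2=1$ and $|\nabla j|\le C/(R+\jx)$, then
\begin{equation}\label{local}
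\Big|(u,M_-u)-\sum_j(ju,M_-ju)\Big|\le C\big\|(R+\jx)^{-1}u\big\|_{(1)}^2\,.
\end{equation}
To see this, note that the kernels of $B^\cD$ and $[H^\cD,B^\cD]$ connect only points with $x-x'\in X^\cD$. They remain uniformly Hilbert--Schmidt on each fiber when multiplied by any function bounded by a power of $\langle x^\cD\rangle\langle x'^\cD\rangle$. In (\ref{local}) they are multiplied by
\[
\tfrac12\sum_j[j(x)-j(x')]^2\le\frac{C\langle x-x'\rangle^4}{(R+\jx)(R+\langle x'\rangle)}\,.
\]
Hardy's inequality takes care of the factor $U-U^\cD$.

\emph{The estimate at large distances.} Choose a smooth partition $j_0^2+\sum_{\cE<\cC}j_\cE^2=1$, homogeneous of degree zero for large $|x|$, with $j_0$ of compact support. We arrange that, on the support of $j_\cE$, every pair joined in $\cC$ but separated in $\cE$ is at distance at least $c\jx$. This is possible because each nonzero $x$ has some pair joined in $\cC$ at nonzero distance.

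Put $v=j_\cE u$ and ${\cal R}=\|\jx^{-1}u\|_{(1)}^2$. If $\cD\not\le\cE$, then $|x^\cD|\ge c\jx$ on the support of $v$, so $B^\cD$ contributes $O({\cal R})$ to $(v,M_-v)$. If $\cD\le\cE$, then $[H,B^\cD]=[H^\cE,B^\cD]-[U-U^\cE,B^\cD]$. Between two points of the support, $U-U^\cE$ changes by at most $C|x-x'|/(\jx\langle x'\rangle)$, so the last commutator also contributes $O({\cal R})$. Thus
\begin{equation}
(v,M_-v)=(v,M^\cE v)+\big(v,(U-U^\cE)v\big)+O({\cal R})\,,
\end{equation}
where $M^\cE$ is the form already constructed for $H^\cE$.

All the forces are attractive, so $U-U^\cE\ge c/\jx$. Let $T_\cE\ge0$ be the kinetic energy of relative motion of the clusters of $\cE$. We diagonalize it by a Fourier transform and apply the induction hypothesis with $\lambda-T_\cE\le\tau$ in place of $\lambda$. This gives
\[
(v,M^\cE v)\ge-C\|(H^\cE+T_\cE-\lambda)v\|^2\ge-C\|(H-\lambda)u\|^2-C{\cal R}\,.
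\]
The term with $j_0$ is $O({\cal R})$. Summing with (\ref{local}) and (\ref{gradient}), we obtain for all $\lambda\le\tau$
\begin{equation}\label{far}
(u,M_-u)+C\|(H-\lambda)u\|^2\ge c\,\|\jx^{-1/2}u\|^2-C\|\jx^{-1}u\|^2\,.
\end{equation}

\emph{Decay of solutions at energy $\tau$.} Let $u\in W^2_{\rm loc}$ solve $hu=0$, with $\jx^{-1/2}u\in L^2$. The proof of (\ref{gradient}), with a cutoff, shows that $\jx^{-1/2}u\in W^1$. Let $f$ be real, radial, smooth and of compact support, and write $\nabla f=\gamma x$. Then
\[
h(fu)=-i\gamma Au-\tfrac12(x\cdot\nabla\gamma)u\,,\qquad iA(fu)=ifAu+x^2\gamma u\,,\qquad (fu,h(fu))=\tfrac12\|x\gamma u\|^2\,.
\]
By (\ref{virial}), $(v,M_-v)=2{\rm Re}(hv,i(A+B_-)v)-2(v,hv)$ for $v=fu$. We integrate the cross terms by parts, using $2{\rm Re}(\beta u,iAu)=-(u,(x\cdot\nabla\beta)u)$ for real $\beta$. The result is
\begin{equation}\label{weighted}
(fu,M_-fu)=-2\int f\gamma|Au|^2+2{\rm Re}\big(h(fu),iB_-fu\big)+O\big(\|\jx^{-1}\bar fu\|^2\big)\,,
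\end{equation}
provided $|f|\le\bar f$ and $|(x\cdot\nabla)^j\gamma|\le C\bar f\jx^{-2}$ for $j\le2$. The remainder is an integral over the support of $\gamma$. The term with $B_-$ is at most $C\|\jx^{1/2}h(fu)\|\,\|\jx^{-1/2}fu\|$.

First take $f=\chi_R=\chi(|x|/R)$, where $\chi$ decreases from one to zero on $[1,2]$ and $(1-\chi^2)^{1/2}$ is also smooth. The last two terms of (\ref{weighted}) vanish as $R\to\infty$, so
\begin{equation}\label{flux}
(\chi_Ru,M_-\chi_Ru)=2J_R+o(1)\,,\qquad J_R=-\int\chi_R\gamma|Au|^2\ge0\,.
\end{equation}
Suppose that $J_R\to0$, as is automatic when $u\in L^2$. Now take $f=\bar f\chi_R$ with $\bar f=[D\,\vartheta(\jx/D)]^k$. Here $\vartheta$ is smooth and non-decreasing, equals its argument below one, and is constant above two. From (\ref{far}) with $\lambda=\tau$, and (\ref{weighted}),
\begin{equation}
\frac c2\|\jx^{-1/2}fu\|^2\le\int\big(C\jx\gamma^2-2f\gamma\big)|Au|^2+C\|\jx^{-1}\bar fu\|^2\,,
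\end{equation}
with constants independent of $D$ and $R$. At fixed $D$, the contribution of the shell $R\le|x|\le2R$ to the integral vanishes as $R\to\infty$. For $|x|<R$ we have $0\le\gamma\le Cf\jx^{-2}$, so the integrand is non-positive outside a fixed ball. Outside a fixed ball the last term can be absorbed on the left. Letting $R\to\infty$ and then $D\to\infty$, and using (\ref{gradient}) in the ball, we find
\begin{equation}\label{decay}
\|\jx^{k-1/2}u\|\le C_k\|\jx^{-1}u\|\qquad\hbox{for every }k\,.
\end{equation}

In particular the unit ball of the range of $P$ is compact, so $P$ has finite rank. Applying $A^k$ to the eigenvalue equation gives $T(A+2i)^ku=U(A+i)^ku+\tau A^ku$ as distributions. If $u,\dots,A^{k-1}u$ lie in $W^2$ with all polynomial weights, the right side lies in $L^2$ with all weights, by Hardy's inequality. Then $A^ku$ lies in $W^2$ with all weights. Thus the eigenfunctions are regular.

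\emph{Removal of the local error.} Put $A_-=A+B_-$ and define the cluster operator
\begin{equation}
B^\cC=PA_-P-A_-P-PA_-\,.
\end{equation}
Then $A+B=\bar PA_-\bar P$, and $M=i[H,A+B]-2h=\bar PM_-\bar P$. It suffices to prove (\ref{ineq}) when $Pu=0$.

Suppose that it fails on every interval $\tau-\delta'\le\lambda\le\tau$. Then there are $\lambda_m\to\tau$ and $u_m$ with
\[
Pu_m=0\,,\qquad\|\jx^{-1/2}u_m\|=1\,,\qquad (u_m,M_-u_m)+m\|(H-\lambda_m)u_m\|^2\le1/m\,.
\]
By (\ref{far}), $(H-\lambda_m)u_m\to0$, while $\|\jx^{-1}u_m\|$ stays away from zero. The sequence is locally bounded in $W^2$. A subsequence therefore converges locally in $W^1$, and in the norm $\|\jx^{-1}\cdot\|$, to some $u\ne0$. The limit satisfies $hu=0$ and $\jx^{-1/2}u\in L^2$, and it is orthogonal to the range of $P$.

Apply (\ref{local}) to $u_m$ with the functions $\chi_R$ and $(1-\chi_R^2)^{1/2}$, and apply (\ref{far}) to the outer part. In the limit $m\to\infty$ this gives $(\chi_Ru,M_-\chi_Ru)\le C/R$. By (\ref{flux}), $J_R\to0$. By (\ref{decay}), $u$ then lies in the range of $P$, which is a contradiction. So (\ref{ineq}) holds for $\lambda$ close to $\tau$.

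For any $\lambda_0<\tau$, use what we have just proved with $\tau$ and $\lambda$ both replaced by $\lambda_0$, and call the resulting operators $B'$ and $M'$. Since $M=M'+2(\tau-\lambda_0)+i[H-\lambda_0,B-B']$, the Schwarz inequality gives
\[
(u,Mu)+C\|(H-\lambda_0)u\|^2\ge(\tau-\lambda_0)\|u\|^2\,.
\]
With changed constants this persists for $\lambda$ near $\lambda_0$, and hence on compact subsets of $\lambda<\tau$. For $\lambda\le-c_0$ the claim follows from $\|u\|\le\|(H-\lambda)u\|$. This completes the induction.

We need one more form of the inequality, for the full system with a harmonic term. For $u\in\Sigma$ and $0\le\nu\le C/t^2$,
\begin{equation}\label{trap}
(u,Mu)\ge c\,\|\jx^{-1/2}u\|^2-C\Big(\big\|(h+\tfrac12\nu x^2)u\big\|^2+\|Pu\|^2+t^{-1}\|u\|_t^2\Big)\,.
\end{equation}
To prove it, let $j_y$ be a smooth bump of radius $t^{1/2}$ centered at $y$, with $\int j_y^2\,dy=1$. Apply (\ref{ineq}) to $v=j_yu$ with $\lambda=\tau-\frac12\nu y^2$. Use $\|\jx^{-1/2}\bar Pv\|^2\ge\frac12\|\jx^{-1/2}v\|^2-\|Pv\|^2$, and integrate over $y$. The kernels in $M$ and $P$ get multiplied by $1+O(|x-x'|^2/t)$. The commutator with $T$ contributes $\int\|[T,j_y]u\|^2dy\le C\|u\|_{(1)}^2/t$. On the support of $j_y$ we have $\nu^2(x^2-y^2)^2\le C(1+x^2/t^2)/t$. Each of these errors is covered by the last term of (\ref{trap}).

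\subsection{Drift of the frequency spectrum}

A decrease of the mean modified energy would not prove capture, since it might come from a small part of the wave function. We need the whole distribution. To follow it we pass to a frame in which the modified energy generates the evolution, and then measure it as a frequency.

Let $\psi_0\in\Sigma$ be normalized and orthogonal to $\Omega\varphi$ for all $\varphi$ in the range of $P$. By (\ref{cook}), $\|P\psi(t)\|\le C/t$. Put
\begin{equation}
\phi=e^{i\tau t-iqx^2/2}\psi\,,\qquad \Psi=V\phi\,,\qquad V=e^{i\theta(A+B)}\,,\qquad\theta=\tfrac12\ln b\,,\qquad \eta=\int_{t_1}^t\frac{dt'}{b}\,.
\end{equation}
Since $q=O(1/t)$, we still have $\|\phi\|_t\le C_\psi$ and $\|P\phi\|\le C/t$. Also $PV=P$. The group $e^{i\theta(A+B)}$ is a bounded perturbation of the dilations on $\Sigma$. For $|\theta|\le1$ it is bounded in the norm $\|\cdot\|_t$, uniformly in $t$.

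Substitution in (\ref{wave}) gives $i\partial_t\phi=(h+\frac12\nu x^2+qA)\phi$, and therefore
\begin{equation}
i\partial_\eta\Psi=G\Psi\,,\qquad G=VbKV^*\,,\qquad K=h+\tfrac12\nu x^2-qB\,.
\end{equation}
From now on primes on $G$ denote $\eta$ derivatives. The $j$th derivative is $G^{(j)}=V[(b{\sf D})^j(bK)]V^*$, where ${\sf D}=\partial_t+iq[A+B,\,\cdot\,]$. Using (\ref{virial}) and $i[A,x^2]=2x^2$, we find the quantum form of (\ref{classical}):
\begin{equation}\label{derivative}
{\sf D}(bK)=-\tfrac12\dot b\,M-Qx^2+b\Big(\tfrac12q\nu\,i[B,x^2]-(\dot q+2q^2)B-q^2i[A,B]\Big)\,.
\end{equation}
The last term is a bounded operator of norm $O(b/t^2)$. Further commutators with $A+B$ only multiply $T$, $U$ and $x^2$ by constants and by cluster operators, so each ${\sf D}$ gains a factor $1/t$. Over an interval of length two in $\eta$, the changes in $\ln t$ and $\theta$ are small. Hence
\begin{equation}\label{Gbounds}
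\|G^{(j)}(\eta+v')\Psi(\eta+v)\|\le C_\psi\,b\,(b/t)^j\qquad(|v|,|v'|\le1,\ j\le3)\,.
\end{equation}

Choose a real even function $g\in C_0^\infty(-1,1)$ with $2\pi\int g^2=1$. For $\eta\ge1$ form the windowed Fourier transform \cite{Gabor}
\begin{equation}
u(\eta,\xi)=\int g(v)e^{i\xi v}\Psi(\eta+v)\,dv\,,\qquad\rho(\eta,\xi)=\|u(\eta,\xi)\|^2\,.
\end{equation}
By Plancherel's theorem, $\rho$ is a probability density in the frequency $\xi$. Given $\epsilon>0$, put $L=\epsilon\,b(t_1)$ and take $t_1$ so large that $L\ge1$. Let $F(\xi)$ rise smoothly from zero to one within $[-3L,3L]$, with $0\le F'\le2/L$, and let $m_F(\eta)=\int F\rho\,d\xi$. We will show that, for $1\le\eta_1<\eta_2$,
\begin{equation}\label{drift}
m_F(\eta_2)-m_F(\eta_1)\le-\int_{t(\eta_1)}^{t(\eta_2)}\kappa(t)\int F'\rho\,d\xi\,dt+C_*\epsilon+\frac{C_\psi}{\ln t_1}\,.
\end{equation}
Here $\kappa$ is defined with the constant $c$ of (\ref{trap}), and $C_*$ is independent of $\epsilon$ and of the state.

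Let $u_j=(-i\partial_\xi)^ju$. Expanding $G(\eta+v)$ to second order in $v$ gives
\[
\partial_\eta u=-i\big(Gu+G'u_1+\tfrac12G''u_2\big)+r\,,\qquad\Big(\int\|r\|^2d\xi\Big)^{1/2}\le C_\psi b^4/t^3\,.
\]
The operators $G^{(j)}$ are symmetric, so $\rho$ obeys the continuity equation
\begin{equation}\label{continuity}
\partial_\eta\rho+\partial_\xi\big[(u,G'u)+{\rm Re}(u,G''u_1)\big]=2{\rm Re}(u,r)\,.
\end{equation}

The term with $G''$ is nearly a total derivative. As a double integral over the window it has the weight $\frac12(v+v')g(v)g(v')$. Since $g$ is even, this weight integrates to zero along each line of constant $v'-v$. It therefore equals $-(\partial_v+\partial_{v'})\Gamma$ for a smooth $\Gamma$ supported in $(-1,1)^2$. Integration by parts gives ${\rm Re}(u,G''u_1)=\partial_\eta Z_2-Z_3$, where
\[
Z_j=\iint\Gamma(v,v')e^{i\xi(v'-v)}\big(\Psi(\eta+v),G^{(j)}(\eta)\Psi(\eta+v')\big)\,dv\,dv'\,.
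\]
By (\ref{Gbounds}), $|Z_2|\le C_\psi b^3/t^2\le C_\psi/(\ln t)^2$ and $|Z_3|\le C_\psi b^4/t^3$. We multiply (\ref{continuity}) by $F$ and integrate. With $d\eta=dt/b$ and (\ref{twofacts}) this gives
\begin{equation}\label{balance}
m_F(\eta_2)-m_F(\eta_1)\le\int_{\eta_1}^{\eta_2}\!\!\int F'\,(u,G'u)\,d\xi\,d\eta+\frac{C_\psi}{\ln t_1}\,.
\end{equation}

Now put $\tilde u=V(\eta)^*u$. Equations (\ref{derivative}) and (\ref{trap}), with $\dot b\le b/t$, give
\begin{equation}\label{current}
\frac1b(u,G'u)\le-\kappa\rho+C\dot b\Big(\|K\tilde u\|^2+\|P\tilde u\|^2\Big)+C\frac b{t^2}\|\tilde u\|_t^2\,.
\end{equation}
By Plancherel's theorem, $\int\|\tilde u\|_t^2d\xi\le C_\psi$ and $\int\|P\tilde u\|^2d\xi\le C/t^2$. For the remaining term, an integration by parts shows that
\[
(G-\xi)u=\int e^{i\xi v}\Big(g(v)\,[G(\eta)-G(\eta+v)]-i\frac{dg}{dv}\Big)\Psi(\eta+v)\,dv\,.
\]
Thus $\int\|(G-\xi)u\|^2d\xi\le C_\psi(1+b^4/t^2)$. Since $\|K\tilde u\|=\|Gu\|/b$ and $F'\xi^2\le18L$,
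\begin{equation}
\int F'\|K\tilde u\|^2d\xi\le\frac{36L}{b^2}+C_\psi\Big(\frac1{b^2}+\frac{b^2}{t^2}\Big)\,.
\end{equation}
We insert these bounds in (\ref{current}) and (\ref{balance}). Because $\int\dot b\,b^{-2}dt\le1/b(t_1)$, the term $36L/b^2$ contributes at most $C_*\epsilon$. The other errors are bounded by multiples of $1/b(t_1)$, $\int b^3t^{-3}dt$ and $\int bt^{-2}dt$, all of which are $O(1/\ln t_1)$. This proves (\ref{drift}).

\subsection{Initial and final frequencies}

At both ends of the evolution the frequency measures the final energy. For bounded time lags $l$ we claim that
\begin{equation}\label{correlation}
\big(\Psi(t),\Psi(t+l)\big)\to\big(\psi_0,e^{-il(E_+-\tau)}\psi_0\big)\qquad(t\to\infty)\,,
\end{equation}
uniformly in $l$, $t_1$ and $S$. By (\ref{apriori}), $\psi(t+l)=e^{-ilH_t}\psi(t)+O(1/t)$. Over the lag, $q$ changes by $O(t^{-2})$ and $\theta$ by $O(t^{-1})$. Cut the state off smoothly at $|x|\sim\varepsilon t$. On the inner part these two changes have an effect $O(\varepsilon)+O(1/t)$. The outer part tends to zero in norm by (\ref{apriori}). Since $\varepsilon$ is arbitrary, (\ref{correlation}) follows.

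The characteristic function of the frequency is
\begin{equation}
\int\rho\,e^{-i\xi v}d\xi=2\pi\int g(v')g(v'+v)\big(\Psi(\eta+v'),\Psi(\eta+v'+v)\big)\,dv'\,.
\end{equation}
L\'evy's continuity theorem and (\ref{correlation}) now give two limits. First set $\eta=1$ and $v=l/b(t_1)$. As $t_1\to\infty$, the distribution of $\xi/b(t_1)$ tends to that of $E_+-\tau$, uniformly in $S$. Second, fix $t_1$ and $S$ and let $\eta\to\infty$. The distribution of $\xi$ tends to that of $b(\infty)(E_+-\tau)+\xi_0$, where $\xi_0$ is an independent variable with the fixed density $|\int ge^{i\xi v}dv|^2$.

Choose $\epsilon$ with $C_*\epsilon\le0.04$, and suppose that (\ref{goal}) is false. Some unit vector in ${\cal N}$ then has its final energy in $[\tau,\tau+\epsilon)$. The space $\Sigma$ is dense and $P$ has finite rank. We can therefore approximate this vector by a $\psi_0$ of the kind used above, for which $E_+$ lies in that interval with probability at least $0.99$.

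Let $F_+$ rise on $[L,2L]$ and $F_-$ on $[-2L,-L]$. By the two limits we can fix $t_1$ so large that, for every $S$,
\[
m_{F_+}(1)\le0.02\,,\qquad m_{F_-}(\infty)\ge0.98\,,\qquad C_\psi/\ln t_1\le0.04\,.
\]
Use (\ref{drift}) for $F_+$ between $1$ and $\eta$, and for $F_-$ between $\eta$ and $\infty$. We get $m_{F_+}(\eta)\le0.1$ and $m_{F_-}(\eta)\ge0.9$. At every $\eta\ge1$ the frequency thus lies in $[-2L,2L]$ with probability at least $0.8$.

Finally use (\ref{drift}) with an $F$ whose slope is at least $1/(8L)$ on $[-2L,2L]$. Since $0\le m_F\le1$, and $t\le2t_1$ at $\eta=1$,
\begin{equation}
\frac1{10L}\int_{2t_1}^\infty\kappa\,dt\le1.08\,.
\end{equation}
But $L$ does not depend on $S$, so this contradicts (\ref{twofacts}). We have proved (\ref{goal}), and with it (\ref{capture}) and the unitarity of the map $\psi_0\mapsto\psi_+$.

\section{Physical consequences and the limits of capture}

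We first show that the range $1/3\le p\le2/3$ cannot be enlarged. Suppose that $\ddot\ell=(\ddot a/a)\ell$ has a solution with $\ell\ge ct^\mu$, where $2/3<\mu<1$. For $p>2/3$ we can take $\ell=a$, and for $p<1/3$ we can take $\ell=t^{1-p}$. The choice $\ell=a$ also covers the model with a positive cosmological constant. The standard substitution (see, for example, Ref.~\cite{IK1})
\begin{equation}\label{comoving}
\psi=\ell^{-n/2}e^{i\dot\ell x^2/2\ell}\,\Phi(t,x/\ell)\qquad\hbox{gives}\qquad i\partial_t\Phi=\big(\ell^{-2}T-\ell^{-1}U\big)\Phi\,.
\end{equation}
This defines a unitary evolution for either sign of $\ddot a$.

On a compact set of configurations free of collisions, define phases by
\[
\Theta_0=0\,,\qquad \Theta_{k+1}=\int_{t_0}^t\Big(\frac U\ell-\frac{|\nabla\Theta_k|^2}{2\ell^2}\Big)dt'\,.
\]
Put $d=3\mu-2>0$. By induction, $\Theta_k=O(t^{1-\mu})$, together with all its spatial derivatives, so $\ell^{-2}\nabla\Theta_k=O(t^{-1-d})$. Each iteration then lowers the growth exponent of $\Theta_{k+1}-\Theta_k$ by $d$, until it is at most $d/2$. For large $k$ it follows that
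\[
\partial_t\Theta_k+\frac{|\nabla\Theta_k|^2}{2\ell^2}-\frac U\ell=O(t^{-1-d/2})\,.
\]

For any normalized smooth $f$ supported in the compact set, $e^{i\Theta_k}f$ therefore solves (\ref{comoving}) up to an error whose norm is integrable in time. By unitarity an exact solution approaches it in norm. In this solution the distribution of $x/\ell$ tends to $|f|^2$, so all the particles separate and (\ref{capture}) fails. The dividing exponents are the ones at which the radial solution of Ref.~\cite{FJ} disappears.

Within the range, (\ref{capture}) answers the questions of the introduction. The orbit $e^{-itH}\psi_+$ has compact closure, because $\psi_+$ is a superposition of eigenfunctions. Hence
\begin{equation}
\lim_{R\to\infty}\ \sup_{t\ge t_0}\int_{|x|>R}|\psi(t,x)|^2\,dx=0\,.
\end{equation}
No part of the wave function follows the expansion, even at a reduced rate. The possible final energies are exactly the flat-space levels. An ionized hydrogen atom recombines with probability one without emitting a photon, and a gravitating system ends with all its members bound together. In static space, by contrast, permanent capture of this kind is impossible \cite{Chernoff}.

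The virial relation follows without assuming a steady state. For $\psi_0\in\Sigma$, the bound (\ref{apriori}) improves (\ref{capture}) to convergence in $W^1$. Time averaging removes the cross terms between different levels, and (\ref{virial}) applies to each level separately. The long-time averages of the kinetic and potential terms therefore exist and satisfy
\begin{equation}
2\,\overline T=\overline U=-2(\psi_+,H\psi_+)\,.
\end{equation}

These statements have the same physical limits as the equation of motion. As stressed in Ref.~\cite{AMF}, the force is present only if the cosmological fluid really is uniform across the system. Our estimates give no useful bound on the capture time. The observed universe is accelerating, and if that continues it belongs to the escaping case.

\section{Conclusion}

For a quantum system held together by inverse-square attractions, a flat universe with $0\le w\le1$ does more than leave bound states bound. It turns every state into a superposition of bound states, whatever the number of particles and the initial energy. Among power-law expansions these are the only ones that do so, and the dust model lies exactly on the boundary. The proof uses the attraction of every pair, through the inequality $U-U^\cE\ge c/\jx$. It therefore does not cover atoms with several electrons, for which the question remains open.

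\end{document}
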